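\documentclass[a4paper,reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}

\newcommand{\BR}{\mathbb R}
\newcommand{\BC}{\mathbb C}
\newcommand{\CB}{\mathcal B}
\newcommand{\CO}{\mathcal O}
\newcommand{\oB}{\mathring{\mathcal B}}
\newcommand{\tB}{\tilde{\mathcal B}}
\newcommand{\otB}{\mathring{\tilde{\mathcal B}}}
\newcommand{\oX}{\mathring X}
\newcommand{\IB}{{}^{I}\tilde B^+}
\newcommand{\wb}{\dot w_\bullet}
\newcommand{\ba}{\mathbf a}
\newcommand{\bb}{\mathbf b}
\newcommand{\tr}{\mathsf T}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title{Total positivity in wonderful symmetric varieties}
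\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a semisimple group of adjoint type, split over $\BR$, and let $X$ be the wonderful compactification of a symmetric space $G/K$. The closure of the image of Lusztig's monoid $G_{\geq0}$ is a subset $X_{\geq0}$ of $X(\BR)$. We prove that $X_{\geq0}$ is a regular CW complex homeomorphic to a closed ball, and we determine its cells and their closure order. The theorem holds whenever the Satake diagram satisfies a parity condition. This omits only three Hermitian families, and includes complete quadrics and complete skew forms. The group case was conjectured by Galashin, Karp and Lam and recently proved by He and Xie.

The proof thickens $G$ to a Kac--Moody group with one new node for each restricted simple root. It identifies the members of an open cover of $X_{\geq0}$ with the totally nonnegative parts of Schubert cells in a twisted flag variety.
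\end{abstract}

\maketitle

\section{Introduction}

\subsection{Regularity theorems in total positivity}
Let $G$ be a connected semisimple group of adjoint type, split over $\BR$, and let $G_{\geq0}$ be Lusztig's totally nonnegative monoid \cite{L94}. If $G$ acts on a projective variety with a suitable base point, the Hausdorff closure of the $G_{\geq0}$-orbit of that point is called the \emph{totally nonnegative part} of the variety. One expects it to decompose into cells which form a \emph{regular CW complex}: the closure of each cell should be a closed ball having the cell as its interior.

For flag varieties, the cell decomposition is due to Rietsch \cite{Ri99,Ri06}, and regularity to Galashin, Karp and Lam \cite{GKL22}. Bao and He \cite{BH24} treated Kac--Moody flag varieties, and He and Xie \cite{HX26a} treated twisted flag varieties and $G/B^+\times G/B^-$. For the wonderful compactification $\overline G$ of the group itself, the cell decomposition is due to He \cite{He04}. Its regularity was conjectured in \cite[\S10]{GKL22} and proved by He and Xie \cite{HX26b}. Evens and Karp \cite{EK26} also showed that $\overline G_{\geq0}$ is a ball.

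\subsection{Motivations}
De Concini and Procesi \cite{DP83} constructed a wonderful compactification $X$ for every symmetric space $G/K$. The group is one example, and the classical variety of complete quadrics is another. Bao \cite{Ba26} recently introduced the totally nonnegative part of the open orbit $G/K$. He decomposed it into cells and proved that it is contractible.

This raises the question of whether the regularity theorem holds for $X$. Beyond the group case, we know of no earlier proof that $X_{\geq0}$ is a union of cells, or that it is a ball. We answer the question in this paper.

\subsection{Main results}
Fix a pinning $(T,B^\pm,x_i,y_i;i\in I)$ of $G$, with Weyl group $W$. Involutions of $G$ are classified by Satake diagrams $(I_\bullet,\tau)$, where $I_\bullet\subseteq I$ is the set of black nodes and $\tau$ is a diagram involution. Let $w_\bullet$ be the longest element of $W_{I_\bullet}$, and let $2\rho_\bullet^\vee$ be the sum of the positive coroots supported on $I_\bullet$.

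\begin{definition}
A Satake diagram is \emph{even} if $\langle2\rho_\bullet^\vee,\alpha_i\rangle$ is even for every $i\in I$.
\end{definition}

All quasi-split diagrams are even, including the group case. So are all diagrams with $\tau=\mathrm{id}$. By the classification, a diagram is even unless it has a factor of one of the types
\[
(\mathfrak{sl}_{p+q},\mathfrak s(\mathfrak{gl}_p\oplus\mathfrak{gl}_q))\ \ (q-p\in2\mathbb Z_{>0}),\qquad(\mathfrak{so}_{4k+2},\mathfrak{gl}_{2k+1}),\qquad(\mathfrak e_6,\mathfrak{so}_{10}\oplus\BC).
\]
We make no claim for these three families. Example \ref{ex:odd} shows that a basic property of the theory already fails on the open orbit in the smallest such case.

Assume that the diagram is even. Let $g\mapsto g^\tr$ be the transpose, and put
\[
\iota(g)=\tau(g)^\tr,\qquad g*M=g\,M\,\iota(g)\quad(g\in G,\ M\in\overline G).
\]
The stabilizer $K$ of $\wb$ is the symmetric subgroup attached to $(I_\bullet,\tau)$, and $X$ is the closure of $G*\wb$ in $\overline G$ (see \S\ref{sec:sym}). We define
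\[
X_{\geq0}=\overline{G_{\geq0}*\wb}\qquad\text{(Hausdorff closure in $X(\BR)$).}
\]

Let $\Sigma$ be the set of $\tau$-orbits in $I\setminus I_\bullet$. Call $J\subseteq I$ \emph{admissible} if $I_\bullet\subseteq J=\tau(J)$, and then put $\Sigma_J=\{\gamma\in\Sigma\mid\gamma\subseteq J\}$. The $B^-\times B^-$-orbits $\CO_\ba$ of $\overline G$ are indexed by triples $\ba=(J,v,w)$ with $J\subseteq I$, $v\in W^J$ and $w\in W$ (see \S\ref{sec:Gbar}). Set
\begin{gather*}
\oX_\ba=X\cap\CO_\ba,\qquad X_{\ba,>0}=X_{\geq0}\cap\CO_\ba,\\
Q=\{(J,v,w)\mid J\text{ admissible},\ v\in W^J,\ w\in W,\ vw_\bullet\leq w\}.
\end{gather*}

\begin{theorem}\label{thm:main}
Let $(I_\bullet,\tau)$ be an even Satake diagram.
\begin{enumerate}
\item The set $X_{\ba,>0}$ is nonempty if and only if $\ba\in Q$. For $\ba=(J,v,w)\in Q$, it is a connected component of $\oX_\ba(\BR)$ and a cell of dimension $\ell(w)-\ell(vw_\bullet)+|\Sigma_J|$.
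\item The closure of $X_{\ba,>0}$ is $\bigsqcup_{\bb\leq\ba}X_{\bb,>0}$, where $\leq$ is the partial order on $Q$ defined in \eqref{eq:order}.
\item The decomposition $X_{\geq0}=\bigsqcup_{\ba\in Q}X_{\ba,>0}$ is a regular CW complex. In particular, $X_{\geq0}$ is homeomorphic to a closed ball of dimension $\dim G/K$.
\end{enumerate}
\end{theorem}

The cells are parametrized explicitly in Proposition \ref{prop:param}. We deduce Theorem \ref{thm:main} from a local comparison with a larger group.

\begin{theorem}\label{thm:atlas-intro}
There exist a Kac--Moody group $\tilde G$, a twisted flag variety $\tB$ of $\tilde G$, and open subsets $X_r\subseteq X$ for $r\in W^{I_\bullet}$, with the following properties. The $X_r$ cover $X_{\geq0}$. Each $X_r$ is isomorphic to a Schubert cell of $\tB$, by an isomorphism which matches the stratifications and the totally nonnegative parts.
\end{theorem}

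\subsection{Difficulty and strategy}
Our starting point is the thickening into a twisted flag variety used in \cite{HX26a}. There one node $\infty$ is added to the Dynkin diagram, and the stratum of a point $g_1y_\infty(a)g_2$ in the twisted flag variety records the stratum of a pair of flags. We add a node for each $\gamma\in\Sigma$ and replace $y_\infty(a)$ by
\[
\nu(c)=\prod_{\gamma\in\Sigma}x_\gamma(c_\gamma)\dot s_\gamma .
\]
The parameters $c_\gamma$ are allowed to vanish, and they become the equations of the boundary divisors of $X$.

Two features of $X$ are absent in the group case. First, $X$ may have $T$-fixed points outside its closed orbit. The Weyl group translates $X_r$ of the big cell then fail to cover $X$. In \S\ref{sec:S} we show that they still cover $X_{\geq0}$, and that every $X_{\ba,>0}$ lies in a single one of them. Second, if $I_\bullet\neq\emptyset$, then the base point $\wb$ is not totally nonnegative. Thus $X_{\geq0}$ is not contained in $\overline G_{\geq0}$, and the group case cannot be used to prove that the charts are positive. In \S\ref{sec:thick} we use connectedness to reduce positivity to a single point near the closed orbit. At that point we use the product structure of $G/B^+$.

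The charts show that each closed cell is a compact manifold with boundary whose interior is a Euclidean space. In \S\ref{sec:proof} we conclude that it is a ball. No shelling of $Q$ is needed.

\subsection{Earlier work}
Proving regularity by means of a positive atlas is the method of \cite{GKL22,BH24}, and it is also how \cite{HX26b} treats $\overline G$. The thickening method originates in \cite{BH22}. Chen and Dyer \cite{CD03} described the $B\times B$-orbits of $\overline G$ by a twisted Bruhat order on a Coxeter group with added nodes, and Lemma \ref{lem:orbits} is a geometric form of their description. The results on the open orbit in \S\ref{sec:open} overlap with \cite{Ba26}, where a regular function is likewise used to confine the totally nonnegative part to an open chart. We include proofs in our normalization. Lemmas \ref{lem:gauss} and \ref{lem:transpose} are forms of the positivity of the twist map \cite{BZ97,GL22}.

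\section{Preliminary}

\subsection{Pinnings}
Varieties are over $\BC$, with their split real structures. Closures of sets of real points are Hausdorff closures. Let $U^\pm$ be the unipotent radical of $B^\pm$. For $J\subseteq I$ we have the parabolic subgroups $P_J^\pm=L_J\ltimes N_J^\pm$, and we put $U_J^\pm=U^\pm\cap L_J$. Let $W^J$ be the set of minimal representatives of $W/W_J$, and let $w_0$ be the longest element of $W$.

Put $\dot s_i=x_i(-1)y_i(1)x_i(-1)$, and define $\dot w$ using any reduced word for $w$. The transpose is the anti-automorphism which exchanges $x_i(a)$ and $y_i(a)$ and fixes $T$ pointwise. Let $\psi$ be the automorphism which exchanges $x_i(a)$ and $y_i(a)$ and inverts $T$. Then $\dot w^\tr=\dot w^{-1}$ and $\psi(\dot s_i)=\dot s_i^{-1}$. If $w_0\alpha_i=-\alpha_j$, conjugation by $\dot w_0^{\pm1}$ exchanges $x_i(a)$ and $y_j(-a)$.

For a reduced word $w=s_{i_1}\cdots s_{i_n}$, let $U^-_{w,>0}=y_{i_1}(\BR_{>0})\cdots y_{i_n}(\BR_{>0})$ and $U^+_{w,>0}=\psi(U^-_{w,>0})$. Put $U^\pm_{\geq0}=\bigsqcup_wU^\pm_{w,>0}$ and $U^\pm_{>0}=U^\pm_{w_0,>0}$. Then
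\[
G_{\geq0}=U^-_{\geq0}T_{>0}U^+_{\geq0}=U^+_{\geq0}T_{>0}U^-_{\geq0}.
\]
We use the following identities, valid whenever both sides are defined:
\begin{align}
x_i(a)y_i(b)&=y_i\big(\tfrac b{1+ab}\big)\,\alpha_i^\vee(1+ab)\,x_i\big(\tfrac a{1+ab}\big),\label{eq:xy}\\
\dot s_i^{-1}y_i(a)&=y_i(-a^{-1})\,\alpha_i^\vee(a)\,x_i(a^{-1}),\label{eq:sy}\\
x_i(a)\dot s_i&=y_i(a^{-1})\,\alpha_i^\vee(a)\,x_i(-a^{-1}).\label{eq:xs}
\end{align}
For $u\in U^-_{w,>0}$ and $a>0$, repeated use of \eqref{eq:xy} gives
\begin{equation}\label{eq:commute}
x_i(a)u=u'\,\alpha_i^\vee(s)\,x_i(a')\qquad\text{with }u'\in U^-_{w,>0},\ s\geq1,\ a'>0.
\end{equation}
The next lemma holds in any pinned reductive group.

\begin{lemma}\label{lem:gauss}
For $v\in W^J$, we have
\[
\dot v^{-1}U^-_{v,>0}\subseteq N_J^-(\BR)\,T_{>0}\,U^+_{\geq0},\qquad\dot v^{-1}U^-_{>0}\subseteq N_J^-(\BR)\,G_{\geq0}.
\]
\end{lemma}

\begin{proof}
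Write $v=s_iv'$ with $v'<v$, so that $v'\in W^J$. The root $v'^{-1}\alpha_i$ is positive and is made negative by $v$. Hence it is not a root of $L_J$, and $\dot v'^{-1}y_i(\BR)\dot v'\subseteq N_J^-(\BR)$. By \eqref{eq:sy} and \eqref{eq:commute},
\[
\dot v^{-1}U^-_{v,>0}\subseteq N_J^-(\BR)\,T_{>0}\,\dot v'^{-1}U^-_{v',>0}\,U^+_{\geq0}.
\]
The first inclusion follows by induction on $\ell(v)$. The second follows from it, as $U^-_{>0}\subseteq U^-_{v,>0}U^-_{\geq0}$.
\end{proof}

\subsection{Totally nonnegative flag varieties}
In this subsection $G$ may also be a symmetrizable Kac--Moody group. Let $\CB=G/B^+$, and let $\CB_{\geq0}$ be the closure of $U^-_{\geq0}B^+/B^+$. It is stable under $G_{\geq0}$. We often write $gB^+$ for the point $gB^+/B^+$. Put
\[
\oB_w=B^+\dot wB^+/B^+,\qquad\oB_{v,w}=\oB_w\cap B^-\dot vB^+/B^+,\qquad\CB_{v,w,>0}=\CB_{\geq0}\cap\oB_{v,w}.
\]
For $m\in W$, each point of $\dot mU^-B^+/B^+$ is uniquely of the form $k_1k_2\dot mB^+$, with $k_1\in U^+\cap\dot mU^-\dot m^{-1}$ and $k_2\in U^-\cap\dot mU^-\dot m^{-1}$. Let $\sigma_m$ send this point to $k_2\dot mB^+$.

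\begin{theorem}[\cite{Ri99,Ri06,MR04,GKL22,BH21,BH24}]\label{thm:flag}
The variety $\oB_{v,w}$ is nonempty exactly when $v\leq w$. In that case the following hold.
\begin{enumerate}
\item $\CB_{v,w,>0}$ is a connected component of $\oB_{v,w}(\BR)$ and a cell of dimension $\ell(w)-\ell(v)$.
\item Its closure is $\bigsqcup_{v\leq v'\leq w'\leq w}\CB_{v',w',>0}$. This is a closed ball with interior $\CB_{v,w,>0}$.
\item (Product structure) If $v\leq m\leq w$, then $\CB_{v,w,>0}\subseteq\dot mU^-B^+/B^+$ and $\sigma_m(\CB_{v,w,>0})=\CB_{m,w,>0}$.
\item If $\ell(w)=\ell(wv^{-1})+\ell(v)$, then $\CB_{v,w,>0}=U^-_{wv^{-1},>0}\dot vB^+/B^+$. If $w=vs_i$, then $\CB_{v,w,>0}=\dot v\,y_i(\BR_{>0})B^+/B^+$.
\end{enumerate}
\end{theorem}

Now let $G$ be semisimple again. Put $\CB^-=G/B^-$, and let $\CB^-_{\geq0}$ be the closure of $U^+_{\geq0}B^-/B^-$. By Lusztig's duality \cite[Theorem 8.7]{L94}, the map $gB^-\mapsto g\dot w_0B^+$ identifies $\CB^-_{\geq0}$ with $\CB_{\geq0}$. In particular,
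\begin{equation}\label{eq:dual}
\CB_{m,w_0,>0}=U^+_{mw_0,>0}\,\dot w_0B^+/B^+.
\end{equation}

\subsection{The wonderful compactification of the group}\label{sec:Gbar}
We refer to \cite{DP83}, \cite[Chapter 6]{BK05} and \cite{Sp02}. Let $V$ be the simple $G$-module of highest weight $2\rho$. Its real form carries a positive definite form with $\langle gx,x'\rangle=\langle x,g^\tr x'\rangle$, for which distinct weight spaces are orthogonal. Fix a real highest weight vector $\eta$ of norm one. Then $\overline G$ is the closure of $G$ in $\mathbb P(\operatorname{End}V)$.

For $c\in\BC^I$, let $e(c)\in\operatorname{End}V$ act on the weight space of weight $2\rho-\sum k_i\alpha_i$ by $\prod c_i^{k_i}$. If no $c_i$ vanishes, $e(c)$ represents the element $t\in T$ with $\alpha_i(t)=c_i^{-1}$. The map $(u,c,u')\mapsto u\,e(c)\,u'$ is an isomorphism
\begin{equation}\label{eq:bigcell}
U^-\times\BC^I\times U^+\xrightarrow{\ \sim\ }\{M\in\overline G\mid\langle\eta,M\eta\rangle\neq0\}.
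\end{equation}

Let $e_J$ be the value of $e$ at the indicator function of $J$. It is the orthogonal projection onto the simple $L_J$-submodule $V^J$ generated by $\eta$. The stabilizer of $V^J$ is $P_J^+$. The element $e_J$ commutes with $L_J$, and $N_J^+e_J=e_J=e_JN_J^-$. We have $\overline G=\bigsqcup_JGe_JG$, and the $B^-\times B^-$-orbits are the pairwise distinct sets
\[
\CO_{(J,v,w)}=B^-\,\dot v\,e_J\,\iota(\dot w)\,B^-\qquad(J\subseteq I,\ v\in W^J,\ w\in W).
\]
Here $\iota(\dot w)$ is a lift of $\tau(w)^{-1}$; this labelling is chosen for later convenience.

\subsection{Symmetric varieties}\label{sec:sym}
From now on $(I_\bullet,\tau)$ is an even Satake diagram. Thus $\tau$ preserves $I_\bullet$ and acts on it as $-w_\bullet$. A subscript or superscript $\bullet$ stands for $I_\bullet$, and we write $P=P^+_\bullet$.

Evenness says that $\wb^2=(2\rho_\bullet^\vee)(-1)$ is trivial in $G$. Hence $\iota(\wb)=\psi(\wb)=\wb$, and
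\[
\theta(g)=\wb\,\iota(g)^{-1}\wb^{-1}
\]
is an involution. It fixes $U^\pm_\bullet$ pointwise, and its Satake diagram is $(I_\bullet,\tau)$; see \cite[\S2]{Ko14}. The group $K=G^\theta$ is the stabilizer of $\wb$ for the action $*$. The identity component of $\{t\in T\mid\theta(t)=t^{-1}\}$ is
\[
A=\{t\in T\mid\tau(t)=t,\ \alpha_j(t)=1\text{ for }j\in I_\bullet\}.
\]

Let $X$ be the wonderful compactification of $G/K$. By \cite[\S\S2--3]{DP83}, it contains an open subset $X_0\cong N_\bullet^-\times\BC^\Sigma$ which meets every $G$-orbit. For $u\in N_\bullet^-$ and $a\in A$, the point $uaK$ has coordinates $(u,c)$, where $c_\gamma=\alpha_i(a)^{-2}$ for $i\in\gamma$.

We regard $c\in\BC^\Sigma$ as an element of $\BC^I$, by putting $c_i=c_\gamma$ for $i\in\gamma$ and $c_j=1$ for $j\in I_\bullet$. Define
\[
\xi(c)=e(c)\,\wb\in\overline G,\qquad\Delta(M)=\langle\wb\eta,M\eta\rangle.
\]
Then $\Delta$ is a regular function on $G$, and the condition $\Delta\neq0$ makes sense on $\overline G$. The following lemma is well known.

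\begin{lemma}\label{lem:embed}
The map $gK\mapsto g*\wb$ extends to a closed embedding $X\to\overline G$. It sends $(u,c)\in X_0$ to $u*\xi(c)$, and it identifies $X_0$ with $X\cap\{\Delta\neq0\}$.
\end{lemma}

\begin{proof}
Since $a*\wb=a^2\wb$ for $a\in A$, the map is given by the stated formula on a dense subset of $X_0$. So it extends to $X_0$, and by equivariance to a morphism $\mu:X\to\overline G$.

We have $u*\xi(c)=\wb\,(\wb^{-1}u\wb)\,e(c)\,\iota(u)$. By \eqref{eq:bigcell}, $\mu$ restricts to a closed embedding of $X_0$ in $\{\Delta\neq0\}$. As $X_0$ is dense, $\mu$ defines a retraction of $\mu^{-1}\{\Delta\neq0\}$ onto its dense open subset $X_0$. Such a retraction is the identity, so $\mu^{-1}\{\Delta\neq0\}=X_0$. The lemma follows because the $G$-translates of $\{\Delta\neq0\}$ cover $\mu(X)$.
\end{proof}

We identify $X$ with its image. The groups $U_\bullet^\pm$ fix each $\xi(c)$, and $P$ fixes $\xi(0)$. For $t\in T$, we have $t*\xi(c)=t\theta(t)^{-1}\xi(c)$ with $t\theta(t)^{-1}\in A$. In particular, $X_0$ is stable under $B^-$.

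\subsection{A topological lemma}
The following consequence of the Poincar\'e conjecture replaces the usual shellability argument. It is presumably well known.

\begin{lemma}\label{lem:ball}
Let $Y$ be a compact topological manifold with boundary whose interior is homeomorphic to $\BR^n$. Then $Y$ is homeomorphic to a closed $n$-ball.
\end{lemma}

\begin{proof}
We may assume $n\geq1$. By Brown's theorem \cite{Br62}, $\partial Y$ has a collar. In the interior of $Y$, consider the sets $C_\epsilon=\partial Y\times(0,\epsilon)$ and $D_R=\{x\in\BR^n\mid\|x\|>R\}$. Each family is cofinal among the complements of compact subsets. So we can find
\[
D_{R'}\subseteq C_{\epsilon'}\subseteq D_R\subseteq C_\epsilon.
\]
The inclusions $D_{R'}\subseteq D_R$ and $C_{\epsilon'}\subseteq C_\epsilon$ are homotopy equivalences. Hence $C_{\epsilon'}\subseteq D_R$ has both a left and a right homotopy inverse.

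Thus the closed manifold $\partial Y$ is homotopy equivalent to $S^{n-1}$. By the topological Poincar\'e conjecture, it is homeomorphic to $S^{n-1}$. Finally, a compact manifold whose boundary is a sphere and whose interior is an open ball is a closed ball \cite[Theorem 2.2]{BH24}.
\end{proof}

\section{The Inclusion Property}\label{sec:S}

For $r\in W^\bullet$, put $X_r=\dot r*X_0$. The goal of this section is to show that each $X_{\ba,>0}$ lies in one of these open sets.

\subsection{The open orbit}\label{sec:open}
Let $S_0=X_0\cap G$. The connected component of $\wb$ in $S_0(\BR)$ is
\[
S_0^+=\{u*\xi(c)\mid u\in N_\bullet^-(\BR),\ c\in\BR_{>0}^\Sigma\}.
\]
It is stable under $U^-(\BR)T_{>0}$, and $\Delta>0$ on it. For $M\in S_0$ we have
\begin{equation}\label{eq:chi}
\Delta(ut*M)=\chi(t)\Delta(M)\qquad(u\in U^-,\ t\in T),
\end{equation}
where $\chi=2\rho+2w_\bullet\rho=4(\rho-\rho_\bullet)$ is a dominant weight.

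If $M=u*\xi(c)\in S_0$ with $u\in N_\bullet^-$, then $MB^+=u\wb B^+$. The map $u\mapsto u\wb B^+$ is an isomorphism from $N_\bullet^-$ to $B^-\wb B^+/B^+$. Define
\[
S_{\geq0}=\{M\in S_0^+\mid MB^+\in\CB_{\geq0}\},\qquad S_{>0}=\{M\in S_0^+\mid MB^+\in\CB_{w_\bullet,w_0,>0}\}.
\]
By Theorem \ref{thm:flag},
\[
S_{>0}=U^-_{>0}T_{>0}*\wb\cong\CB_{w_\bullet,w_0,>0}\times\BR_{>0}^\Sigma,
\]
and $S_{\geq0}$ is the closure of $S_{>0}$ in $S_0(\BR)$. The set $S_{\geq0}$ is stable under $U^-_{\geq0}T_{>0}$, because $(b*M)B^+=bMB^+$ for $b\in B^-$.

\begin{lemma}\label{lem:monotone}
Let $M\in S_{\geq0}$, $i\in I$ and $a>0$. Then $x_i(a)*M\in S_{\geq0}$ and $\Delta(x_i(a)*M)\geq\Delta(M)$.
\end{lemma}

\begin{proof}
We first take $M=\wb$. If $i\in I_\bullet$, then $x_i(a)$ fixes $M$. Suppose that $i\notin I_\bullet$. Then $x_i(a)*\wb=x_i(a)\,\wb\,y_{\tau i}(a)$, so
\[
\Delta(x_i(a)*\wb)=\langle y_i(a)\wb\eta,\ \wb\,y_{\tau i}(a)\eta\rangle.
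\]
The two vectors have weights in $2w_\bullet\rho-\mathbb N\alpha_i$ and in $2w_\bullet\rho-\mathbb Nw_\bullet\alpha_{\tau i}$ respectively. If $w_\bullet\alpha_{\tau i}\neq\alpha_i$, only their components $\wb\eta$ contribute, and the value is $1$. Otherwise $\tau i=i$ and $i$ is joined to no black node. The two vectors are then equal, and the value is at least $1$.

It follows that the path $a\mapsto x_i(a)*\wb$ stays in $S_0(\BR)$, hence in $S_0^+$. The flag $x_i(a)\wb y_{\tau i}(a)B^+$ is totally nonnegative by Theorem \ref{thm:flag}(4). This proves the lemma for $M=\wb$.

Next let $M=ut*\wb$ with $u\in U^-_{>0}$ and $t\in T_{>0}$. By \eqref{eq:commute},
\[
x_i(a)*M=u'\alpha_i^\vee(s)\,t*\big(x_i(a')*\wb\big)
\]
with $u'\in U^-_{>0}$, $s\geq1$ and $a'>0$. This point lies in $S_{\geq0}$. By \eqref{eq:chi} and the dominance of $\chi$, the value of $\Delta$ on it is at least $\chi(t)=\Delta(M)$.

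Finally, the inequality extends by continuity from $S_{>0}$ to $S_{\geq0}$. It shows that $x_i(a)*M\in S_0$ for all $M\in S_{\geq0}$. Since $S_{\geq0}$ is closed in $S_0(\BR)$, the first assertion extends as well.
\end{proof}

\begin{proposition}\label{prop:closed}
The closure of $G_{\geq0}*\wb$ in $G(\BR)$ is $S_{\geq0}$. In particular, $\Delta$ does not vanish on this closure. Moreover, $X_{\geq0}=\overline{S_{>0}}$.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:monotone}, $S_{>0}\subseteq G_{\geq0}*\wb\subseteq S_{\geq0}$. This gives the last assertion.

We have $\psi(g*\wb)=\psi(g)*\wb$, so $\psi$ preserves $G_{\geq0}*\wb$. On this set consider the function
\[
f(M)=\Delta(M)\,\Delta(\psi(M)).
\]
Both factors are positive, and $f$ is invariant under $T_{>0}$ by \eqref{eq:chi}. Acting by $x_i(a)$ with $a>0$ does not decrease the first factor, by Lemma \ref{lem:monotone}. It does not change the second, by \eqref{eq:chi}. For $y_i(a)$ the roles of the two factors are exchanged. Hence $f\geq f(\wb)=1$ on $G_{\geq0}*\wb$, and therefore on its closure in $G(\BR)$. That closure thus lies in $S_0(\BR)$, so it equals $S_{\geq0}$.
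\end{proof}

Let $\ba_0=(I,1,w_0)$, so that $\CO_{\ba_0}=B^-\dot w_0B^-$.

\begin{lemma}\label{lem:top}
We have $X_{\ba_0,>0}=S_{>0}$, and this is a connected component of $\oX_{\ba_0}(\BR)$.
\end{lemma}

\begin{proof}
Every $M\in S_0$ satisfies $\iota(M)=M$. So $M\in B^-\dot w_0B^-$ if and only if $M\in B^+\dot w_0B^+$, that is, if and only if $MB^+\in\oB_{w_\bullet,w_0}$. By Proposition \ref{prop:closed}, $X_{\ba_0,>0}=S_{>0}$. This set is therefore closed in $\oX_{\ba_0}(\BR)$. It is open and connected by Theorem \ref{thm:flag}(1).
\end{proof}

\subsection{The boundary}

\begin{proposition}\label{prop:inclusion}
\begin{enumerate}
\item For every $r\in W^\bullet$, we have $\dot r^{-1}*S_{>0}\subseteq S_0^+$. In particular, $S_{>0}\subseteq X_r$.
\item Let $\ba=(J,v,w)$. If $X_{\ba,>0}\neq\emptyset$, then $J$ is admissible and $X_{\ba,>0}\subseteq X_v$.
\end{enumerate}
\end{proposition}

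\begin{proof}
For any $J\subseteq I$ and $v\in W^J$, Lemma \ref{lem:gauss} gives
\begin{equation}\label{eq:translate}
\dot v^{-1}*S_{>0}\subseteq N_J^-(\BR)*S_{\geq0}\subseteq S_0^+.
\end{equation}
This proves (1).

Let $M\in X_{\ba,>0}$. Since $X=G*X_0$, the set $J$ is admissible and $M=g*(e_J\wb)$ for some $g\in G$. The image of the operator $M$ is $gV^J$. Therefore $g\in B^-\dot vP_J^+\subseteq\dot vN_J^-P_J^+$. Put $M'=\dot v^{-1}*M$. Then
\[
M'=n\,l\,e_J\wb\,\iota(l)\,\iota(n)\qquad\text{for some }n\in N_J^-,\ l\in L_J.
\]

Let $\Omega\subseteq\overline G$ be the open set of those $Z$ for which $e_JZe_J$ is invertible on $V^J$. Let $\mathrm{pr}:\Omega\to PGL(V^J)$ send $Z$ to the class of $e_JZe_J$. The set $\Omega$ contains $M'$ and $S_0$, and $\mathrm{pr}$ is invariant under the action $*$ of $N_J^-$. The adjoint group $G_J$ of $L_J$ is a closed subgroup of $PGL(V^J)$, and $(I_\bullet,\tau|_J)$ is an even Satake diagram for $G_J$.

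An element of $U^-_{>0}$ lies in $N_J^-u_J$, where $u_J$ is obtained from it by deleting the factors $y_i(a)$ with $i\notin J$. Hence $\mathrm{pr}(S_{>0})\subseteq G_{J,\geq0}*\wb$. By continuity, $\mathrm{pr}(S_{\geq0})$ lies in the closure of $G_{J,\geq0}*\wb$ in $G_J(\BR)$. Now $M'$ is a limit of points of $\dot v^{-1}*S_{>0}$. By \eqref{eq:translate}, $\mathrm{pr}(M')$ lies in the same closure.

We apply Proposition \ref{prop:closed} to $G_J$. It gives $\langle\wb\eta,e_JM'e_J\eta\rangle\neq0$, that is, $\Delta(M')\neq0$. Thus $M'\in X_0$, as required.
\end{proof}

\section{The Thickening}\label{sec:thick}

\subsection{The thickening group}
Let $\tilde I=I\sqcup\Sigma$. We extend the Dynkin diagram of $G$ by joining each $\gamma\in\Sigma$ to each $i\in\gamma$ with a simple edge, and we add no other edges. The resulting generalized Cartan matrix is symmetrizable, since $\tau$ preserves root lengths. Let $\tilde G$ be the corresponding minimal Kac--Moody group of simply connected type, with pinning $(\tilde T,\tilde B^\pm,x_i,y_i;i\in\tilde I)$ and Weyl group $\tilde W\supseteq W$.

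Let $\tilde L\ltimes\tilde N^\pm$ be the opposite parabolic subgroups of $\tilde G$ attached to $I$. The group $G$ is the adjoint quotient of $\tilde L$. We regard $U^\pm$ and the elements $\dot w$ as lying in $\tilde L$. The \emph{$I$-twisted flag variety} of \cite{HX26a} is
\[
\tB=\tilde G/\IB,\qquad\IB=\tilde TU^-\ltimes\tilde N^+.
\]
Let $\tB_{\geq0}$ be the closure of $\tilde G_{\geq0}\IB/\IB$. The $\tilde L$-orbit of the base point of $\tB$ is $\CB^-$. It is fixed pointwise by $\tilde N^+$, and $\CB^-_{\geq0}\subseteq\tB_{\geq0}$. For $d,d'\in\tilde W$, put
\begin{gather*}
\otB_d=\tilde B^+\dot d\,\IB/\IB,\qquad\otB^{d'}=\tilde B^-\dot d'\,\IB/\IB,\\
\tB_{d',d,>0}=\tB_{\geq0}\cap\otB^{d'}\cap\otB_d.
\end{gather*}

Because $W$ is finite, $g\IB\mapsto g\dot w_0\tilde B^+$ identifies $\tB$ with the ordinary flag variety of $\tilde G$, compatibly with total positivity \cite[Example 2.1]{HX26a}. So parts (1) and (2) of Theorem \ref{thm:flag} hold for $\tB$, with the Bruhat order replaced by the twisted order
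\[
d'\leq^Id\iff d'w_0\leq dw_0,
\]
and with $\ell(d)$ replaced by $\ell(dw_0)$. The least element for this order is $w_0$. In particular,
\begin{equation}\label{eq:dense}
\tB_{\geq0}\cap\otB_d=\overline{\tB_{w_0,d,>0}}\cap\otB_d.
\end{equation}

The rank one subgroups of $\tilde G$ indexed by $\Sigma$ commute with each other. For $J$ admissible, let $z_J=\prod_{\gamma\notin\Sigma_J}s_\gamma$. For $\ba=(J,v,w)$ with $J$ admissible, define
\[
\delta(\ba)=v\,z_J\,\tau(w)^{-1}\in\tilde W.
\]
The element $z_J$ fixes $\alpha_i$ for $i\in J$, and sends $\alpha_i$ to $\alpha_i+\alpha_\gamma$ for $i\in\gamma\notin\Sigma_J$. It follows that $vz_J$ is the minimal element of $vz_JW$, of length $\ell(v)+\ell(z_J)$. Hence $\delta$ is injective. We order $Q$ by
\begin{equation}\label{eq:order}
\bb\leq\ba\iff\delta(\ba)\leq^I\delta(\bb).
\end{equation}

Recall that $\nu(c)=\prod_{\gamma\in\Sigma}x_\gamma(c_\gamma)\dot s_\gamma$ for $c\in\BC^\Sigma$.

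\begin{lemma}\label{lem:orbits}
Let $g,g'\in\tilde L$ and $c\in\BC^\Sigma$. Let $\ba$ be a triple whose first entry is admissible. Then
\[
g\,e(c)\,g'\in\CO_\ba\iff g\,\nu(c)\,g'\,\IB\in\otB^{\delta(\ba)}.
\]
\end{lemma}

\begin{proof}
The orbits on either side are pairwise disjoint. So it suffices to find one $\ba$ for which both conditions hold. Let $J$ be the admissible set with $\Sigma_J=\{\gamma\mid c_\gamma\neq0\}$, and put $\tilde t=\prod_{\gamma\in\Sigma_J}\alpha_\gamma^\vee(c_\gamma)$. By the definition of $e(c)$ and by \eqref{eq:xs},
\[
e(c)=\tilde t\,e_J\ \text{ in }\overline G,\qquad\nu(c)\in\tilde N^-\,\tilde t\,\dot z_J\,\tilde N^+.
\]
The element $\dot z_J$ commutes with $U_J^\pm$, and
\[
N_J^+\dot z_J\subseteq\dot z_J\tilde N^+,\qquad\dot z_JN_J^-\subseteq\tilde N^-\dot z_J.
\]
Thus, up to $\tilde N^+$ on the right and $\tilde N^-$ on the left, $\dot z_J$ obeys the same rules as $e_J$. Note also that $\tilde L$ normalizes $\tilde N^\pm$.

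Write $g\tilde t=b\,\dot v\,l\,n$, where $b\in\tilde TU^-$, $v\in W^J$, $n\in N_J^+$, and $l$ lies in the group generated by $U_J^\pm$. Then write $lg'=u\,\iota(\dot w)\,b'$ with $u\in U^-$, $w\in W$ and $b'\in\tilde TU^-$. The rules above give
\[
g\,e(c)\,g'\in B^-\dot v\,e_J\,u\,\iota(\dot w)B^-,\qquad g\,\nu(c)\,g'\in\tilde B^-\dot v\,\dot z_J\,u\,\iota(\dot w)\,\IB.
\]
Since $u\in U_J^-N_J^-$ and $\dot vU_J^-\dot v^{-1}\subseteq U^-$, the factor $u$ can be removed from both expressions. So we may take $\ba=(J,v,w)$.
\end{proof}

\subsection{The charts}
Fix $r\in W^\bullet$, and put $m=rw_\bullet$ and $\delta_r=\delta(I_\bullet,r,m)$. Let $R_r=\dot rN_\bullet^-\dot r^{-1}$ and $R_r^\pm=R_r\cap U^\pm$. The points of $X_r$ are uniquely of the form $g\dot r*\xi(c)$, with $g\in R_r$ and $c\in\BC^\Sigma$. Since $\dot rU_\bullet^\pm\dot r^{-1}\subseteq U^\pm$, we have
\begin{equation}\label{eq:R}
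R_r^+=U^+\cap\dot rU^-\dot r^{-1},\qquad R_r^-=U^-\cap\dot mU^-\dot m^{-1}.
\end{equation}

As in the product structure of \cite{BH24,HX26a}, factor $g\in R_r$ in two ways:
\[
g=g_1g_2=h_1h_2,\qquad g_1,h_2\in R_r^-,\quad g_2,h_1\in R_r^+.
\]
The map $g\mapsto(g_2,h_2)$ is an isomorphism $R_r\to R_r^+\times R_r^-$. Indeed, $g$ is recovered from the unique factorization $h_2g_2^{-1}=h_1^{-1}g_1$. Define
\[
\phi_r:X_r\to\tB,\qquad g\dot r*\xi(c)\longmapsto g_2\dot r\,\nu(c)\cdot q(h_2),\qquad\text{where }q(h)=\iota(h\dot m)B^-\in\CB^-.
\]

\begin{theorem}\label{thm:atlas}
\begin{enumerate}
\item The map $\phi_r$ is an isomorphism from $X_r$ to $\otB_{\delta_r}$, defined over $\BR$.
\item It sends $X_r\cap\oX_\ba$ onto $\otB_{\delta_r}\cap\otB^{\delta(\ba)}$, for every $\ba$ with admissible first entry.
\item It sends $X_r\cap X_{\geq0}$ onto $\otB_{\delta_r}\cap\tB_{\geq0}$.
\end{enumerate}
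\end{theorem}

Together with Proposition \ref{prop:inclusion}(2), this gives Theorem \ref{thm:atlas-intro}. We prove (1) and (2) in \S\ref{sec:atlas12}, and (3) in \S\ref{sec:atlas3}.

\subsection{Proof of Theorem \ref{thm:atlas} (1) \& (2)}\label{sec:atlas12}
By \eqref{eq:R}, the map $q$ is an isomorphism from $R_r^-$ to the Schubert cell
\[
C=B^+\iota(\dot m)B^-/B^-\subseteq\CB^-.
\]
Lengths add in the factorization $\delta_rw_0=r\cdot z_{I_\bullet}\cdot(\tau(m)^{-1}w_0)$. The standard coordinates on a Schubert cell therefore show that $(g_2,c,p)\mapsto g_2\dot r\,\nu(c)\cdot p$ is an isomorphism $R_r^+\times\BC^\Sigma\times C\to\otB_{\delta_r}$. This proves (1).

For (2), observe that
\[
g\dot r*\xi(c)=g_1\cdot\big(g_2\dot r\;e(c)\;\iota(h_2\dot m)\big)\cdot\iota(h_1).
\]
Both $g_1$ and $\iota(h_1)$ lie in $U^-$, so the assertion follows from Lemma \ref{lem:orbits}.\qed

\subsection{Some technical lemmas}
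The next three lemmas concern $G$ alone. They supply the signs needed over the closed orbit $G/P$.

\begin{lemma}\label{lem:transpose}
Let $p\in W$, and let $k\in\dot pU^-$ satisfy $kB^+\in\CB_{p,w_0,>0}$. Then $\iota(k)B^-$ lies in $\CB^-_{\geq0}\cap B^-\dot w_0B^-/B^-$.
\end{lemma}

\begin{proof}
Since $\tau$ preserves the set in question, it suffices to treat $k^\tr B^-$. Put $w=pw_0$. Then $w_0=w^{-1}p$ with lengths adding, so $\dot w_0=\psi(\dot w)^{-1}\dot p$. By \eqref{eq:dual}, we can write $k=u\,b\,\dot w_0$ with $u\in U^+_{w,>0}$ and $b\in B^-$. Hence
\[
\psi(\dot w)^{-1}u=\dot w_0\,(\dot p^{-1}k)\,\dot w_0^{-1}\,b^{-1}\in U^+b^{-1}.
\]
By Lemma \ref{lem:gauss} with $J=\emptyset$, transported by $\psi$, the left side lies in $U^+T_{>0}U^-_{\geq0}$. Thus $b^{-1}\in T_{>0}U^-_{\geq0}$.

It follows that $b^\tr$ is a product of an element of $T_{>0}$ and of elements $x_i(-a)$ with $a>0$. So $\dot w_0^{-1}b^\tr\dot w_0\in T_{>0}U^-_{\geq0}$. Finally,
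\[
k^\tr B^-=\dot w_0^{-1}b^\tr u^\tr B^-=(\dot w_0^{-1}b^\tr\dot w_0)\,\dot w_0B^-,
\]
and $\dot w_0B^-\in\CB^-_{\geq0}$. The lemma follows.
\end{proof}

Let $u_0\in U^-_{>0}$. By Lemma \ref{lem:gauss}, there is a unique $g\in R_r$ with $u_0P=g\dot rP$. In the next two lemmas, $g_1,g_2,h_1,h_2$ are the factors of this $g$.

\begin{lemma}\label{lem:left}
We have $g_2\dot rB^+\in\CB_{1,r,>0}$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:gauss}, $\dot r^{-1}u_0\in N_\bullet^-G_{\geq0}$. Deleting the factors indexed by white nodes shows that $G_{\geq0}\subseteq N_\bullet^-L_{\bullet,\geq0}N_\bullet^+$, and $L_{\bullet,\geq0}\subseteq U_\bullet^+TU_\bullet^-$. Hence $u_0=g\dot r\,l\,n$ with $l\in U_\bullet^+TU_\bullet^-$ and $n\in N_\bullet^+$. It follows that
\[
g_2\dot r\in g_1^{-1}u_0\,l^{-1}N_\bullet^+\subseteq B^-B^+.
\]
Thus $g_2\dot rB^+\in\oB_{1,r}(\BR)$ for every $u_0\in U^-_{>0}$.

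The map $u_0\mapsto g_2\dot rB^+$ is defined and continuous on the set of all $u_0\in U^-(\BR)$ with $u_0P\in R_r\dot rP$. Choose $u_1\in U^-_{r,>0}$. Then $u_1B^+\in\oB_r=R_r^+\dot rB^+/B^+$. So the map is defined at $u_1$, and its value there is $u_1B^+\in\CB_{1,r,>0}$. The set $U^-_{>0}\cup\{u_1\}$ is connected, and it is mapped into $\oB_{1,r}(\BR)$. Its image therefore lies in the component $\CB_{1,r,>0}$.
\end{proof}

By Lemma \ref{lem:left} and Theorem \ref{thm:flag}(4), we can write
\begin{equation}\label{eq:factor}
g_2\dot r=u\,t\,n\,n_\bullet,\qquad u\in U^-_{r,>0},\ t\in T,\ n\in N_\bullet^+,\ n_\bullet\in U_\bullet^+.
\end{equation}

\begin{lemma}\label{lem:right}
The point $n_\bullet\cdot q(h_2)$ lies in $\CB^-_{\geq0}\cap B^-\dot w_0B^-/B^-$.
\end{lemma}

\begin{proof}
Since $n_\bullet\in K$, we have $n_\bullet\wb=\wb\,\iota(n_\bullet^{-1})$. Therefore
\[
n_\bullet\cdot q(h_2)=n_\bullet\wb\,\iota(h_2\dot r)B^-=\iota(k)B^-,\qquad\text{where }k=h_2\dot r\,n_\bullet^{-1}\wb.
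\]
We have $k\in\dot rN_\bullet^-U_\bullet^+\wb=\dot mU^-$. Write $k=k_1k_2\dot m$ with $k_1\in U^+\cap\dot mU^-\dot m^{-1}$ and $k_2\in U^-\cap\dot mU^-\dot m^{-1}$. Then $\iota(k)B^-=\iota(k_2\dot m)B^-$. By Lemma \ref{lem:transpose}, it remains to show that $k_2\dot mB^+\in\CB_{m,w_0,>0}$.

Since $h_1\in U^+\cap\dot mU^-\dot m^{-1}$, we have $k_2\dot mB^+=\sigma_m(h_1kB^+)$. By \eqref{eq:factor},
\[
h_1kB^+=g_1g_2\dot r\,n_\bullet^{-1}\wb B^+=g_1u\,t\,n\,\wb B^+=g_1u\,\wb B^+.
\]
The elements $g_1u$ and $u_0$ of $U^-$ have the same image in $G/P$. Hence $g_1u\in u_0U_\bullet^-$, and
\[
h_1kB^+=u_0\wb B^+\in\CB_{w_\bullet,w_0,>0}.
\]
As $w_\bullet\leq m\leq w_0$, Theorem \ref{thm:flag}(3) completes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{thm:atlas} (3)}\label{sec:atlas3}
By Lemma \ref{lem:top} and Proposition \ref{prop:inclusion}(1), $S_{>0}$ is a connected component of $(X_r\cap\oX_{\ba_0})(\BR)$. Since $\delta(\ba_0)=w_0$, its image under $\phi_r$ is a connected component of $(\otB_{\delta_r}\cap\otB^{w_0})(\BR)$. We claim that
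\begin{enumerate}
\item[(a)] some point of $\phi_r(S_{>0})$ lies in $\tB_{\geq0}$.
\end{enumerate}
Granting (a), we obtain $\phi_r(S_{>0})=\tB_{w_0,\delta_r,>0}$. We then take closures in $X_r$ and in $\otB_{\delta_r}$. By Proposition \ref{prop:closed} and \eqref{eq:dense}, this gives (3).

To prove (a), fix $u_0\in U^-_{>0}$ and put $M_s=u_0*\xi(s,\dots,s)$ for $s\geq0$. Then $M_s\in S_{>0}$ for $s>0$. Also $M_0\in X_r$, because $u_0P\in R_r\dot rP$. Write
\[
M_s=g\dot r*\xi(c),
\]
where $g$ and $c$ depend continuously on $s\geq0$. For $s>0$, all $c_\gamma$ are positive by Proposition \ref{prop:inclusion}(1). For $s=0$, we have $c=0$, and $g$ is the element considered in Lemmas \ref{lem:left} and \ref{lem:right}.

The cell $\CB_{1,r,>0}$ is open in $\oB_r(\BR)$. So for all small $s\geq0$ we have a factorization \eqref{eq:factor}, depending continuously on $s$. We take this factorization in $\tilde L$. Since
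\[
\dot r^{-1}u=(\dot r^{-1}g_2\dot r)\,(t\,n\,n_\bullet)^{-1}\quad\text{and}\quad\dot r^{-1}g_2\dot r\in U^-,
\]
Lemma \ref{lem:gauss} shows that $t\in\tilde T_{>0}$.

For small $s>0$, put $y=\prod_\gamma y_\gamma(c_\gamma^{-1})$ and $\tilde t=\prod_\gamma\alpha_\gamma^\vee(c_\gamma)$. By \eqref{eq:xs}, $\nu(c)\in y\,\tilde t\,\tilde N^+$. The element $y$ commutes with $U^+$, and $\tilde t$ commutes with $U_\bullet^+$. Therefore
\begin{equation}\label{eq:limit}
\phi_r(M_s)=u\,t\,y\,\tilde t\cdot p_s,\qquad\text{where }p_s=(\tilde t^{-1}n\,\tilde t)\,n_\bullet\cdot q(h_2)\in C(\BR).
\end{equation}
For $i\in\gamma$ we have $\alpha_i(\tilde t^{-1})=c_\gamma$, which tends to $0$ with $s$. For $j\in I_\bullet$ we have $\alpha_j(\tilde t)=1$. Hence $\tilde t^{-1}n\tilde t\to1$, and $p_s$ converges to the point of Lemma \ref{lem:right}.

That point lies in $C\cap\CB^-_{\geq0}\cap B^-\dot w_0B^-/B^-$, which is open in $C(\BR)$ by Theorem \ref{thm:flag}(1). Thus $p_s\in\CB^-_{\geq0}$ for small $s>0$. Since $u\,t\,y\,\tilde t\in\tilde G_{\geq0}$, claim (a) follows from \eqref{eq:limit}.\qed

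\section{The Regularity Theorem}\label{sec:proof}

\subsection{Proof of Theorem \ref{thm:main} (1)}
Let $\ba=(J,v,w)$. By Proposition \ref{prop:inclusion}(2), we may assume that $J$ is admissible, and then $X_{\ba,>0}\subseteq X_v$. Theorem \ref{thm:atlas} gives a homeomorphism
\[
\phi_v:X_{\ba,>0}\xrightarrow{\ \sim\ }\tB_{\delta(\ba),\delta_v,>0}.
\]
Therefore $X_{\ba,>0}$ is nonempty exactly when $X_v\cap\oX_\ba$ is nonempty. In that case it is a cell and a connected component of $(X_v\cap\oX_\ba)(\BR)$. It is thus open in $\oX_\ba(\BR)$. It is also closed there, because $X_{\geq0}$ is closed. So it is a connected component of $\oX_\ba(\BR)$.

It remains to compute $X_v\cap\oX_\ba$. Let $M=g\dot v*\xi(c)$ with $g\in R_v$. Considering the image of the operator $M$, we see that $M\in B^-\dot ve_JG$ if and only if $c$ has support $\Sigma_J$ and $g_2\dot vP_J^+\in B^-\dot vP_J^+/P_J^+$. The $B^+$-orbit and the $B^-$-orbit of $\dot vP_J^+$ meet only in that point, and $R_v^+$ acts freely on the former since $v\in W^J$. So the last condition says that $g_2=1$, that is, $g\in R_v^-$.

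For such $g$ and $c$, we have $M\in B^-\dot v\,e_J\,\iota(g\dot v\wb)$. Since $B^-\dot ve_JB^-=B^-\dot ve_J$, it follows that $M\in\CO_\ba$ if and only if $g\dot v\wb\in B^+\dot wB^+$. By \eqref{eq:R}, the map $g\mapsto g\dot v\wb B^+$ identifies $R_v^-$ with the $B^-$-orbit of $\dot v\wb B^+$. We obtain an isomorphism
\begin{equation}\label{eq:stratum}
X_v\cap\oX_\ba\xrightarrow{\ \sim\ }\oB_{vw_\bullet,w}\times(\BC^\times)^{\Sigma_J},\qquad g\dot v*\xi(c)\longmapsto(g\dot v\wb B^+,\,c).
\end{equation}
The right side is nonempty exactly when $vw_\bullet\leq w$, and it has the stated dimension.\qed

\begin{proposition}\label{prop:param}
For $\ba=(J,v,w)\in Q$, the isomorphism \eqref{eq:stratum} identifies $X_{\ba,>0}$ with $\CB_{vw_\bullet,w,>0}\times\BR_{>0}^{\Sigma_J}$.
\end{proposition}

\begin{proof}
By Proposition \ref{prop:inclusion}(1), the coordinates $c_\gamma$ are nonnegative on $X_v\cap X_{\geq0}$. So $X_{\ba,>0}$ corresponds to $Y_J\times\BR_{>0}^{\Sigma_J}$, for a connected component $Y_J$ of $\oB_{vw_\bullet,w}(\BR)$. Letting $c$ tend to $0$ shows that $Y_J\subseteq Y_{I_\bullet}$, where $Y_{I_\bullet}$ is the component attached to $(I_\bullet,v,w)$. The map $gB^+\mapsto g*\xi(0)$ sends $U^-_{>0}B^+/B^+$, and hence all of $\CB_{\geq0}$, into $X_{\geq0}$. Therefore $\CB_{vw_\bullet,w,>0}\subseteq Y_{I_\bullet}$. All three sets are connected components, so they coincide.
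\end{proof}

\subsection{Proof of Theorem \ref{thm:main} (2) \& (3)}
Let $\ba\in Q$ and $Y=\overline{X_{\ba,>0}}$. For $r\in W^\bullet$, the set $Y\cap X_r$ is the closure of $X_{\ba,>0}\cap X_r$ in $X_r$, since $X_r$ is open. By Theorem \ref{thm:atlas},
\begin{equation}\label{eq:local}
\phi_r(Y\cap X_r)=\overline{\tB_{\delta(\ba),\delta_r,>0}}\cap\otB_{\delta_r}=\bigsqcup_{\delta(\ba)\leq^Id\leq^I\delta_r}\tB_{d,\delta_r,>0}.
\end{equation}

Let $\bb=(J',v',w')\in Q$. We have $X_{\bb,>0}\subseteq X_{v'}$. By \eqref{eq:local} with $r=v'$, the cell $X_{\bb,>0}$ is contained in $Y$ if $\delta(\ba)\leq^I\delta(\bb)$, and is disjoint from $Y$ otherwise. This proves (2). It also shows that $Y\setminus X_{\ba,>0}$ is a union of cells of smaller dimension.

The set in \eqref{eq:local} is either empty or an open subset of the closed ball $\overline{\tB_{\delta(\ba),\delta_r,>0}}$. Indeed, its complement in that ball is the intersection of the ball with the smaller Schubert varieties. Hence $Y\cap X_r$ is a topological manifold with boundary, whose interior is $X_{\ba,>0}\cap X_r$.

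The $X_r$ cover $Y$ by Proposition \ref{prop:inclusion}(2), and $Y$ is compact because $X$ is projective. Thus $Y$ is a compact topological manifold with boundary, whose interior is the cell $X_{\ba,>0}$. By Lemma \ref{lem:ball}, $Y$ is a closed ball. As $Q$ is finite, $X_{\geq0}$ is a regular CW complex. Finally, $X_{\geq0}=\overline{X_{\ba_0,>0}}$ by Proposition \ref{prop:closed} and Lemma \ref{lem:top}, so it is a closed ball of dimension $\dim G/K$.\qed

\subsection{Examples}

\begin{example}[The group case]
Let $G=H\times H$ and $I_\bullet=\emptyset$, and let $\tau$ exchange the two factors. Then $(h_1,h_2)*1=(h_1h_2^\tr,h_2h_1^\tr)$. The first projection identifies $X$ with $\overline H$, and $X_{\geq0}$ with the closure of $H_{\geq0}$. Theorem \ref{thm:main} recovers the regularity theorem of \cite{HX26b}.
\end{example}

\begin{example}[Complete quadrics]
Let $G=PGL_n$, $I_\bullet=\emptyset$ and $\tau=\mathrm{id}$. Then $X$ is the variety of complete quadrics, and $X_{\geq0}$ is the closure in $X$ of the set of invertible symmetric totally nonnegative matrices. It is a regular CW ball of dimension $\binom{n+1}2-1$. For $n=2$ it is the half-disc
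\[
\{[a:b:c]\mid a,b,c\geq0,\ b^2\leq ac\}.
\]
For $n=3$, the totally nonnegative complete conics have $6,14,15,9,4,1$ cells in dimensions $0,1,\dots,5$ respectively.
\end{example}

\begin{example}[Complete skew forms]
Let $G=PGL_{2n}$, $I_\bullet=\{1,3,\dots,2n-1\}$ and $\tau=\mathrm{id}$. Then $\wb$ is a skew-symmetric matrix, and $X$ is the variety of complete skew forms. For $n=2$ we have $X=\mathbb P(\wedge^2\BC^4)$. A point of $S_{\geq0}$ is the sum of a nonnegative Pl\"ucker vector with $p_{12}>0$ and a positive multiple of $e_3\wedge e_4$. Hence
\[
X_{\geq0}=\{[p_{ij}]\mid p_{ij}\geq0\text{ for }i<j,\ \ 0\leq p_{13}p_{24}-p_{14}p_{23}\leq p_{12}p_{34}\}.
\]
This is a regular CW ball of dimension $5$, with the totally nonnegative Grassmannian $\mathrm{Gr}(2,4)_{\geq0}$ as one of its facets.
\end{example}

\begin{example}[The parity condition]\label{ex:odd}
Let $G=PGL_4$ and $I_\bullet=\{2\}$, and let $\tau$ exchange $1$ and $3$. This diagram is not even. The symmetric space consists of the pairs $(\ell,H)$ of a vector and a linear form, each up to scalars, with $H(\ell)\neq0$. Its open $B^-$-orbit is given by $e_1^*(\ell)\neq0$ and $H(e_4)\neq0$.

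The real involutions having this diagram with respect to $(T,B^+)$ correspond to the base points $(e_1+ce_4,\ e_4^*+ce_1^*)$ with $c\in\BR^\times$. After applying $x_1(a)x_2(a)x_3(a)$ to such a point, we get $e_1^*(\ell)=1+ca^3$. After applying $x_3(a)x_2(a)x_1(a)$, we get $H(e_4)=1-ca^3$. Whatever the sign of $c$, one of these vanishes for some $a>0$. So the $G_{\geq0}$-orbit of the base point leaves the open $B^-$-orbit, and the analogue of Proposition \ref{prop:closed} is false.
\end{example}

\end{document}
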